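\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\res}{{\restriction}}
\newcommand{\oI}{o_{\mathrm{I}}}
\newcommand{\oII}{o_{\mathrm{II}}}

\begin{document}

\title{A Direct Proof of the Determinacy of Schmidt's Game on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

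\begin{abstract}
Crone, Fishman and Jackson proved from the axiom of determinacy, $\ad$, that
Schmidt's $(\alpha,\beta,\rho)$ game on $\R$ is determined for every target set.
Their proof passes through half-real games, scales, and a theorem of Woodin.
We give a short proof directly from $\ad$ and dependent choice. It applies to all
intersection games whose rules have a Lindel\"of property, with no definability
assumption. The same method proves their general theorem on games with simple
strategies, once a hypothesis used in its original proof is added to its
statement. We show that this hypothesis cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Schmidt's game \cite{Schmidt} is a standard tool in Diophantine approximation and
dynamics. Two players choose nested closed balls of prescribed radii, and the
winner depends on whether the point of intersection lies in a given target set.
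The moves are reals, so $\ad$, which concerns integer games, does not apply
directly. Nor can one simply round the centers to rationals, since a player may
need to choose a ball tangent to the previous one.

Crone, Fishman and Jackson \cite{CFJ} showed that $\ad$ nevertheless implies the
determinacy of the $(\alpha,\beta,\rho)$ game on $\R$. They derived this from a
general theorem about intersection games, whose proof follows Becker's treatment
\cite{Becker} of the Banach games studied by Freiling \cite{Freiling}. An integer
game on codes for strategies reduces the problem to Suslin, co-Suslin targets. An
argument modeled on one of Martin then converts the game into a half-real game,
in which only one player plays reals. Woodin's theorem (see \cite{Kechris})
determines that game and supplies a definable strategy, and scales are used to
convert this strategy back. By a separate, direct argument they showed that $\ad$
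does not suffice in $\R^n$ for $n\ge 3$. We do not revisit that result.

We keep the game on codes and replace the rest by an elementary argument. The
winner of the game on codes has a way to refute each coded strategy of the
opponent. During the real game he builds a code for the opponent, chosen so that
its refutation tracks the actual play. What makes this possible is a partition
lemma: he can fix the next step of the refutation while leaving free all the bits
of the code that he will need later. The proof for Schmidt's game is
self-contained, and uses no pointclasses, scales, uniformization, or half-real
games.

Several ingredients come from earlier work. The game on codes is Becker's. The
idea of finding a move by contradiction, from a countable family of bad replies,
is taken from Martin's argument as adapted in \cite{CFJ}. The countable subcover
property of intervals is also used in \cite{CFJ}. The partition lemma is proved by
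the familiar device of playing countably many strategies against one another. The
closest precedent for Lemma~\ref{lem:states}, which leads from a choice of
counterplays to a way of playing, is Kechris's theorem \cite{Kechris} that $\ad$
and uniformization imply the determinacy of half-real games. We do not use that
theorem.

In \S\ref{sec:background} we fix notation. In \S\ref{sec:main} we prove a general
criterion for determinacy, Theorem~\ref{thm:main}, and deduce the determinacy of
Schmidt's game on $\R$ and of the non-tangent game on any Polish space. In
\S\ref{sec:further}, which is not needed for these results, we apply the same
lemma to the general theorem of \cite{CFJ}. We close in \S\ref{sec:questions} with
two cases the method does not reach. References to \cite{CFJ} are to the arXiv
version.

\section{Background}\label{sec:background}

As in \cite{CFJ}, the background theory is $\zf+\dc$.

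\subsection{Games}

A \emph{positional game} consists of a set $V$ of moves which is a surjective
image of $2^\omega$, a relation $\to$ on $V$, two opening moves $\oI,\oII\in V$,
and a set $B\subseteq V^\omega$. We require $\oII$ to be the only $y$ with
$\oI\to y$. A \emph{play} is a sequence
\[
\oI\to\oII\to x_2\to x_3\to\cdots
\]
whose terms are chosen alternately by players I and II. A player with no legal
move loses. An infinite play, or \emph{run}, is won by I if it belongs to $B$ and
by II otherwise. A strategy need only be defined at positions that can arise when
it is followed.

The two forced opening moves only serve to make the notation symmetric. Consider
a game on a Polish space $X$ whose rules form a tree $R\subseteq X^{<\omega}$ that
is positional in the sense of \cite{CFJ}: the legal continuations of a position
depend only on its length and last entry. Such a game takes the above form with
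$V=\{\oI,\oII\}\cup(\omega\times X)$, each move being tagged with its time.

A game satisfies the \emph{intersection condition} for a player if any two runs in
which that player makes the same moves have the same winner.

\subsection{Schmidt's game}

Fix a complete separable metric space $(X,d)$, a target $T\subseteq X$, and
parameters $\alpha,\beta\in(0,1)$ and $\rho>0$. Put
$\rho_{2k}=(\alpha\beta)^k\rho$ and $\rho_{2k+1}=\alpha\rho_{2k}$. In the
$(\alpha,\beta,\rho)$ game, I and II alternately choose centers
$\xi_0,\xi_1,\ldots\in X$ subject to
\begin{equation}\label{eq:rule}
d(\xi_k,\xi_{k+1})\le\rho_k-\rho_{k+1},
\end{equation}
and II wins if $\lim_k\xi_k\in T$. The \emph{non-tangent} game requires strict
inequality in \eqref{eq:rule}. Both games are positional. Both satisfy the
intersection condition for each player, since either player's centers determine
the limit. In the $(\alpha,\beta)$ game, I also chooses $\rho$ on his first move.

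\section{Main Results}\label{sec:main}

Fix a positional game.

\begin{definition}
A set $Z\subseteq V$ \emph{answers} a move $x$ if for every $y$ with $x\to y$
there is $x'\in Z$ with $y\to x'$. The game is \emph{Lindel\"of} if, for every
move $x$, every set that answers $x$ has a countable subset that answers $x$.
\end{definition}

Thus $Z$ answers $x$ when a player who has just played $x$ can take his next move
from $Z$, whatever the opponent does.

\begin{definition}
A \emph{labeling} for player $P$ is a map $t\colon\omega^{<\omega}\to V$ with
$t(\emptyset)=o_P$. A finite or infinite sequence $a$ of natural numbers
\emph{refutes} $t$ if the labels $t(a\res0),t(a\res1),\ldots$ of its finite
initial segments are the successive moves of $P$ in a play such that
\begin{itemize}
\item if $a$ is infinite, the play is a run that $P$ loses;
\item if $a$ is finite, the play ends with a move $y$ of the opponent, and
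$y\to t(a\concat n)$ holds for no $n$.
\end{itemize}
\end{definition}

A labeling $t$ gives a strategy for $P$. He starts at the node $\emptyset$. At a
node $u$ he meets a move $y$ by passing to the first child $u\concat n$ with
$y\to t(u\concat n)$ and playing its label. He resigns if there is no such child.
Whenever this strategy loses, the path of nodes visited refutes $t$.

To code labelings, fix a surjection $c\colon2^\omega\to V$ and partition $\omega$
into infinite blocks $N_u$, one for each nonempty $u\in\omega^{<\omega}$. For a
given player, $z\in2^\omega$ codes the labeling $t_z$ with $t_z(u)=c(z\res N_u)$
for $u\neq\emptyset$, where $z\res N_u$ is read as an element of $2^\omega$. The
labels of the proper extensions of $u$ are stored in
\[
D_u=\bigcup\{N_v : v\supsetneq u\}.
\]

A \emph{plan} with \emph{support} $C\subseteq\omega$ is a function
$\pi\colon\bigcup_{i\in C}2^i\to2$. It prescribes each bit in $C$ in terms of the
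earlier bits. Let
\[
[\pi]=\{z\in2^\omega : z(i)=\pi(z\res i)\text{ for all }i\in C\}.
\]
This set is nonempty, since we can write the bits in order. A union of plans with
disjoint supports is a plan, and so is the union of an increasing chain of plans.

\begin{lemma}[$\ad$]\label{lem:partition}
Let $\pi$ be a plan, and let $E_0,E_1,\ldots\subseteq\omega$ be disjoint from each
other and from the support of $\pi$. If $[\pi]\subseteq\bigcup_nA_n$, then for some
$n$ there is a plan $\pi'\supseteq\pi$ with support $\omega\setminus E_n$ such
that $[\pi']\subseteq A_n$.
\end{lemma}

\begin{proof}
For each $n$ consider the following game, in which the bits of $z\in2^\omega$ are
written in order. Those in the support of $\pi$ are dictated by $\pi$. Those in
$E_n$ are chosen by Spoiler, and the rest by Builder, who wins if $z\in A_n$. After
inserting dummy moves this is an ordinary integer game, so it is determined.

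If Builder wins for some $n$, his strategy together with $\pi$ gives $\pi'$.
Otherwise, choose for each $n$ a winning strategy for Spoiler, that is, a plan
$\pi_n$ with support $E_n$ and $[\pi\cup\pi_n]\cap A_n=\emptyset$. Then any
element of $[\pi\cup\bigcup_n\pi_n]$ lies in $[\pi]$ but in no $A_n$, a
contradiction.
\end{proof}

For the next definition and lemma, call one player $L$ and the other $W$. Suppose
we are given a function $F$ that assigns to every $z\in2^\omega$ a refutation
$F(z)$ of the labeling $t_z$ for $L$.

\begin{definition}
A \emph{state} is a triple $s=(u,x,\pi)$, where $u\in\omega^{<\omega}$, $x\in V$,
and $\pi$ is a plan whose support is disjoint from $D_u$, such that
\[
t_z(u)=x\quad\text{and}\quad u\subseteq F(z)\qquad\text{for all }z\in[\pi].
\]
We call $x$ the \emph{move} of $s$. The \emph{initial} state is
$(\emptyset,o_L,\emptyset)$. A \emph{successor} of $s$ is a state
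$(u\concat n,x',\pi')$ with $\pi'\supseteq\pi$. Let $Z_s$ be the set of elements
of $V$ that are not the move of any successor of $s$. A move $y$ is \emph{safe} at
$s$ if $x\to y$ and every $x'$ with $y\to x'$ is the move of a successor of $s$.
\end{definition}

By the definitions, there is a safe move at $s$ exactly when $Z_s$ does not
answer $x$.

\begin{lemma}[$\ad$]\label{lem:states}
\leavevmode
\begin{enumerate}
\item If $s_0$ is the initial state and each $s_{k+1}$ is a successor of $s_k$,
then the moves of $s_0,s_1,\ldots$ are the moves of $L$ in some run won by $W$.
\item If $s$ is a state with move $x$, then no countable subset of $Z_s$ answers
$x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $s_k=(u_k,x_k,\pi_k)$ and take $z\in[\bigcup_k\pi_k]$. Then
$F(z)=\bigcup_ku_k$ is an infinite refutation of $t_z$, and $t_z(u_k)=x_k$ for all
$k$.

(2) Let $s=(u,x,\pi)$, and suppose that a countable subset of $Z_s$ answers $x$.
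Some refutation passes through a node labeled $x$, so there is a legal move after
$x$. The subset is therefore nonempty, and we list it as $x_0,x_1,\ldots$, allowing
repetitions. The blocks $N_{u\concat n}$ lie in $D_u$, so we can extend $\pi$ to a
plan $\pi^+$ by writing a fixed code for $x_n$ in $N_{u\concat n}$, for every $n$.

If $z\in[\pi^+]$, the labels of the children of $u$ answer $t_z(u)=x$, so the
refutation $F(z)$ cannot stop at $u$. Hence the sets
$A_n=\{z:u\concat n\subseteq F(z)\}$ cover $[\pi^+]$. The sets $D_{u\concat n}$
are disjoint from each other and from the support of $\pi^+$. By
Lemma~\ref{lem:partition}, for some $n$ there is $\pi'\supseteq\pi^+$ with support
$\omega\setminus D_{u\concat n}$ and $[\pi']\subseteq A_n$. Then
$(u\concat n,x_n,\pi')$ is a successor of $s$, contrary to $x_n\in Z_s$.
\end{proof}

\begin{theorem}[$\ad$]\label{thm:main}
Every Lindel\"of positional game that satisfies the intersection condition for
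both players is determined.
\end{theorem}

\begin{proof}
Consider the integer game in which I and II alternately play bits, each producing
a code for a labeling of his own. The two resulting strategies are then played
against each other, and the winner of that play wins the integer game. By $\ad$
one player, $W$, has a winning strategy in the integer game. Let $L$ be the other.
Given $z\in2^\omega$, let $L$ play $z$ against this strategy, and let $F(z)$ be
the path he then follows in $t_z$. Since $L$ loses, $F(z)$ refutes $t_z$. By
Lemma~\ref{lem:states}(2) and the Lindel\"of property, every state has a safe
move.

Call $(s,y)$ a \emph{good pair} if $y$ is safe at $s$. Say that a good pair
$(s',y')$ \emph{follows} $(s,y)$ if $s'$ is a successor of $s$ whose move $x'$
satisfies $y\to x'$. Every legal reply to $y$ is the move of some successor $s'$,
and $s'$ has a safe move. So the moves $y'$ from the pairs following $(s,y)$
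answer $y$. By the Lindel\"of property, countably many of these pairs suffice.
Using $\dc$, build a tree of good pairs, indexed by a subtree of
$\omega^{<\omega}$, such that the root contains the initial state and the children
of each pair form such a countable family.

In the real game, $W$ meets $o_L$ with the safe move at the root. Thereafter he
passes to the first child whose safe move is a legal reply to the last move of
$L$, and plays it. Such a child always exists. An infinite play of this strategy
determines a branch $(s_k,y_k)_{k\in\omega}$. If $x_k$ is the move of $s_k$, then
\[
o_L=x_0\to y_0\to x_1\to y_1\to\cdots.
\]
This is a run, once we prefix $\oI$ in the case $W=\mathrm{I}$. By
Lemma~\ref{lem:states}(1) and the intersection condition for $L$, it is won by
$W$. The moves of $W$ in it are those of the actual run. By the intersection
condition for $W$, he wins the actual run too.
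\end{proof}

We now recover the results of \cite{CFJ} on the line and on the non-tangent game.

\begin{theorem}[$\ad$]\label{thm:schmidt}
Schmidt's $(\alpha,\beta,\rho)$ game on $\R$ is determined for all
$\alpha,\beta\in(0,1)$, all $\rho>0$, and all $T\subseteq\R$.
\end{theorem}

\begin{proof}
We check the Lindel\"of property. It is trivial at $\oI$. Elsewhere, by
\eqref{eq:rule}, a center $\zeta$ is a legal reply exactly to the centers in
$[\zeta-r,\zeta+r]$, where $r>0$ depends only on the time. So it suffices to show
that every $S\subseteq\R$ has a countable subset $S'$ with
$S'+[-r,r]=S+[-r,r]$.

For each integer $j$, put into $S'$ a countable subset of $S\cap[jr,(j+1)r]$ that
is cofinal and coinitial in that set. Every $\zeta\in S$ then satisfies
$\zeta^-\le\zeta\le\zeta^+$ for some $\zeta^-,\zeta^+\in S'$ at distance at most
$r$. The closed intervals of radius $r$ about $\zeta^-$ and $\zeta^+$ cover the
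one about $\zeta$.
\end{proof}

\begin{corollary}[$\ad$]
For every $T\subseteq\R$ and $\alpha,\beta\in(0,1)$, either I wins the
$(\alpha,\beta)$ game or II wins the $(\alpha,\beta,\rho)$ game for every $\rho$,
and not both.
\end{corollary}

\begin{proof}
Player I wins the $(\alpha,\beta)$ game if and only if he wins the
$(\alpha,\beta,\rho)$ game for some $\rho$.
\end{proof}

\begin{theorem}[$\ad$]
The non-tangent $(\alpha,\beta,\rho)$ game on a complete separable metric space is
determined for every target set.
\end{theorem}

\begin{proof}
The centers to which a given center is a legal reply form an open ball. In a
separable metric space, every family of open sets has a countable subfamily with
the same union. So Theorem~\ref{thm:main} applies.
\end{proof}

\section{Further Results regarding simple strategies}\label{sec:further}

The general theorem of \cite{CFJ} is stated in terms of the class $\bL$ of Suslin,
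co-Suslin subsets of Polish spaces. To prove it we need the following standard
closure properties of that class; see \cite[Chapter~6]{Moschovakis} and
\cite[\S3]{Jackson}. They also underlie the proof in \cite{CFJ}.

\begin{fact}[$\ad$]\label{fact}
The class $\bL$ contains the Borel sets and is closed under continuous preimages,
complements, countable unions, and quantification over Polish spaces. Every
relation in $\bL$ is uniformized by a function whose graph is in $\bL$.
\end{fact}

Let $R$ be a positional tree on a Polish space $X$. Consider the following
condition on the replies of player I.
\begin{itemize}
\item[$(*)$] Let $p\in R$ have odd length, let $M=\{y:p\concat y\in R\}$, and let
$g\colon M\to X$ satisfy $p\concat y\concat g(y)\in R$ for all $y\in M$. Then there
is a countable $Z\subseteq g(M)$ such that each $y\in M$ has some $x\in Z$ with
$p\concat y\concat x\in R$.
\end{itemize}
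This follows from the \emph{simple one-round strategy condition} of
\cite[\S3]{CFJ}, which asks in addition that $Z$ come with a definable partition
of $X$.

\begin{proposition}[$\ad$]\label{prop:suslin}
Suppose that a game has positional rules $R\in\bL$ satisfying $(*)$, has payoff in
$\bL$, and satisfies the intersection condition for I. Then it is determined.
\end{proposition}

\begin{proof}
Take the coding map $c$ to be Borel, and let $L=\mathrm{I}$. If some labeling for
I has no refutation, it gives him a winning strategy. Otherwise, uniformize the
relation ``$a$ refutes $t_z$'' by a function $F\in\bL$. Plans are coded by reals,
so by Fact~\ref{fact} the notions of state, successor and safe move, and each set
$Z_s$, are in $\bL$.

Suppose that $Z_s$ answers the move $x$ of a state $s$. Uniformization gives a
function choosing a reply in $Z_s$ to each legal move after $x$. By $(*)$, or
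trivially if $x=\oI$, a countable subset of $Z_s$ answers $x$. This contradicts
Lemma~\ref{lem:states}(2). Hence every state has a safe move.

Uniformize again to choose a safe move $y(s)$ at each state $s$ and, for each $x'$
with $y(s)\to x'$, a successor of $s$ with move $x'$. Starting from the initial
state, II plays $y(s)$ and, when I replies $x'$, passes to the chosen successor.
He wins by Lemma~\ref{lem:states}(1) and the intersection condition for I.
\end{proof}

This proposition takes the place of both the reduction to half-real games and
Woodin's theorem.

Let $\bG$ be a pointclass. In a \emph{simple $\bG$-strategy} \cite{CFJ}, a player
partitions $X$ at each round into countably many sets in $\bG$ and assigns one
reply to each piece. The partition and the replies depend only on the indices of
the pieces containing the opponent's earlier moves. A simple strategy for I also
specifies a first move. If $\bG$ is non-selfdual, then under $\ad$ it has a
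universal set, by means of which simple $\bG$-strategies are coded by reals.

\begin{theorem}[$\ad$]\label{thm:general}
Let $\bG\subseteq\bL$ be a non-selfdual pointclass and let $X,Y$ be Polish spaces.
Let $R\in\bG$ be a positional tree on $X$ satisfying $(*)$, and let
$f\colon X^\omega\to Y$ be a function in $\bG$ that depends only on the even
coordinates. For $T\subseteq Y$, let $G(T)$ be the game with rules $R$ and payoff
$f^{-1}(T)$ for I. Suppose that, for every $T\in\bL$, a player with a winning
strategy in $G(T)$ has a winning simple $\bG$-strategy. Then $G(T)$ is determined
for every $T\subseteq Y$.
\end{theorem}

\begin{proof}
We use Becker's argument, as in \cite{CFJ}. Let I and II each play a real, digit
by digit. A player whose real does not code a simple $\bG$-strategy for him loses,
and I loses if both fail. Otherwise the two strategies meet in $G(T)$, and the
winner there wins. Let $W$ have a winning strategy in this integer game, and let
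$L$ be the other player.

Each code for a simple $\bG$-strategy of $L$ thus yields, continuously, a code for
a simple strategy of $W$ that beats it. Let $A$ be the set of values of $f$ on
those resulting runs that obey $R$. By Fact~\ref{fact}, $A\in\bL$. Put $T'=A$ if
$W=\mathrm{I}$, and $T'=Y\setminus A$ if $W=\mathrm{II}$. Every simple
$\bG$-strategy of $L$ is still beaten in $G(T')$, so by hypothesis $L$ has no
winning strategy there. By Proposition~\ref{prop:suslin}, $W$ has one. Since $A$
is contained in $W$'s target in $G(T)$, the same strategy wins $G(T)$.
\end{proof}

The statement in \cite[\S3]{CFJ} is Theorem~\ref{thm:general} without $(*)$.
However, the proof there invokes the half-real reduction, which assumes the simple
one-round strategy condition. So Theorem~\ref{thm:general} contains what that
proof establishes. The omission does not affect the applications to Schmidt's
game, but the statement without $(*)$ does not follow from $\ad$.

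\begin{example}
Assume $\ad$ and work in $L(\R)$. By theorems of Martin and Trang (see
\cite[\S1]{AM}), all $\boldsymbol\Pi^1_1$ games with real moves are determined if
and only if $\R^\sharp$ exists. So there is an undetermined such game, with payoff
$C\subseteq(\omega^\omega)^\omega$, say. (To apply the equivalence with choice,
first force a wellordering of the reals with countable conditions. This adds
neither reals nor $\R^\sharp$.)

Define positional rules as follows. Player II plays arbitrary elements of
$\omega^\omega$. At round $k$, player I plays either a symbol $\bot$ or a pair
$(b_k,a_k)$ of elements of $\omega^\omega$, where for $k>0$ the entry $b_k$ must
repeat II's last move. Let $Y=\{0,1\}$. Let $f=1$ if I always plays pairs and
$(a_0,b_1,a_1,b_2,\ldots)\in C$, and let $f=0$ otherwise. Take
$\bG=\boldsymbol\Sigma^1_2$.

If $0\in T$, then I wins $G(T)$ by always playing $\bot$. If $T=\emptyset$, then
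II wins by a constant strategy. Both strategies are simple. Finally, $G(\{1\})$ is
equivalent to the game with payoff $C$, so neither player has a winning strategy.
Thus every hypothesis of Theorem~\ref{thm:general} other than $(*)$ holds, and the
conclusion fails.
\end{example}

\section{Questions}\label{sec:questions}

Theorem~\ref{thm:main} does not apply to Schmidt's game in the plane. With
$r=\rho_0-\rho_1$, the centers $(a,b)$ with $b=0$ or $|b|>2r$ contain a legal reply
to every first move. But $(a,0)$ is the only one that is a legal reply to $(a,r)$,
so no countable subset suffices. The Lindel\"of property also fails for the
$(\alpha,\beta)$ game on $\R$, since different initial radii require different
replies. Our method therefore does not settle the following cases of questions
from \cite{CFJ}.

\begin{question}
Is the $(\alpha,\beta,\rho)$ game on $\R^2$ determined under $\ad$? Is the
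$(\alpha,\beta)$ game on $\R$?
\end{question}

\end{document}
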